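\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Itzykson-Zuber integrals of small rank]{A short proof of the small rank asymptotics of Itzykson-Zuber integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypothesis}[lemma]{Hypothesis}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Collins and \'Sniady showed that an Itzykson-Zuber integral in which one
matrix has rank $o(N)$ is, to leading exponential order, a product of rank
one integrals. We give a short, self-contained proof. It consists of one
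Gaussian change of measure, Jensen's inequality and a second moment bound.
It uses no induction on the rank, no interlacing and no large deviations,
and the rank one asymptotics of Guionnet and Ma\"\i{}da come out as a
special case instead of being assumed.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $\F$ be $\R$, $\mathbb{C}$ or the quaternions $\mathbb{H}$, according as
$\beta=1$, $2$ or $4$. The Itzykson-Zuber integral of two real diagonal
$N\times N$ matrices is
$$I_N^{(\beta)}(A_N,B_N)=\int e^{N\re\Tr UA_NU^*B_N}\,dm_N^\beta(U),$$
where $m_N^\beta$ is the Haar probability measure on the group of
$N\times N$ matrices over $\F$ with $U^*U=1$. If the matrices are uniformly
bounded and their spectral measures tend to $\nu$ and $\mu$, we write
\begin{equation}\label{eq:full}
\tilde I^{(\beta)}(\nu,\mu)=\lim_{N\to\infty}\frac1{N^2}\log I_N^{(\beta)}(A_N,B_N).
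\end{equation}
This limit was studied by Guionnet and Zeitouni \cite{GZ}. We shall not need
its existence: the reader may take $\tilde I^{(\beta)}$ to be any limit
point.

When $A_N$ has small rank $M$, the right normalization is $NM$, and the
answer involves Voiculescu's $R$-transform. Collins \cite{Col} found this
for $M=1$ at the level of Taylor coefficients. Guionnet and Ma\"\i{}da
computed the limit for every $A_N$ of rank one \cite[Theorem 6]{GM}, and for
$M=o(N^{1/2-\eps})$ when $A_N$ has small enough norm \cite[Theorem 7]{GM}.
Collins and \'Sniady \cite{CS} obtained the general result under the
following two hypotheses.

\begin{hypothesis}\label{hypA}
The matrices $A_N$ are uniformly bounded and have rank $M=M(N)\geq1$, with
$M=o(N)$. We write $a_{1,N},\dots,a_{M,N}$ for the non-zero entries.
\end{hypothesis}

\begin{hypothesis}\label{hypB}
The spectral measure $\mu_N$ of $B_N$ tends weakly to a compactly supported
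probability measure $\mu$. The largest and smallest eigenvalues of $B_N$
tend to the largest and smallest points $\lambda_{\max}$ and
$\lambda_{\min}$ of the support of $\mu$.
\end{hypothesis}

The limit is described as in \cite{GM}. Outside
$[\lambda_{\min},\lambda_{\max}]$ let
$H_\mu(z)=\int(z-\lambda)^{-1}d\mu(\lambda)$, and let $H_{\min}<0<H_{\max}$
be its limits, possibly infinite, at $\lambda_{\min}$ and $\lambda_{\max}$.
For non-zero $\theta\in(H_{\min},H_{\max})$ the $R$-transform is determined
by $H_\mu(\theta^{-1}+R_\mu(\theta))=\theta$.

\begin{definition}
Let $f_\mu^{(\beta)}(0)=0$. For $t\neq0$ put $\theta=2t/\beta$ and
$$f_\mu^{(\beta)}(t)=tv-\frac\beta2\int\log(1+\theta v-\theta\lambda)\,d\mu(\lambda),$$
where
$$v=\begin{cases}
R_\mu(\theta)&\text{if }H_{\min}<\theta<H_{\max},\\
\lambda_{\max}-1/\theta&\text{if }\theta\geq H_{\max},\\
\lambda_{\min}-1/\theta&\text{if }\theta\leq H_{\min}.
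\end{cases}$$
\end{definition}

\begin{theorem}[Collins and \'Sniady]\label{main}
Let $\beta\in\{1,2,4\}$.
\begin{itemize}
\item Under Hypotheses \ref{hypA} and \ref{hypB},
$$\Delta_N:=\frac1{NM}\log I_N^{(\beta)}(A_N,B_N)
-\frac1M\sum_{i=1}^Mf_\mu^{(\beta)}(a_{i,N})\longrightarrow0.$$
\item For any compactly supported probability measures $\mu,\nu$ on $\R$,
$$\lim_{a\downarrow0}\frac1a\,\tilde I^{(\beta)}\big(a\nu+(1-a)\delta_0,\mu\big)
=\int f_\mu^{(\beta)}\,d\nu.$$
\end{itemize}
\end{theorem}

This is Theorem 5 in the arXiv version of \cite{CS}, without the assumption
made there, in the second part, that $\mu$ dominates a multiple of Lebesgue
measure on $[\lambda_{\min},\lambda_{\max}]$. We have corrected two slips in
that statement: an extra factor $\beta/2$ in front of the sum, and the
formula for $f_\mu^{(4)}$. Section \ref{remarks} shows that both corrections
are necessary, and translates the case $\beta=4$ into the complex notation
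of \cite{CS}.

The proof in \cite{CS} removes the columns of $U$ one at a time, controls
the successive compressions of $B_N$ by interlacing, and quotes the rank one
theorem of \cite{GM} for each factor. Guionnet and Husson \cite{GH} later
reproved the rank one theorem by discretizing the spectrum, applying a large
deviation principle for Dirichlet vectors, and solving the resulting
optimization problem. These two arguments together form the shortest earlier
route to Theorem \ref{main} that we know. Outlying eigenvalues of $B_N$ are
treated, by longer arguments, in \cite{GH} for fixed rank and by Husson and
Ko \cite{HK} for rank $o(N)$.

We treat all the columns at once, and in this way need neither the induction
nor a separate rank one theorem. The starting point is that of \cite{GM}:
represent the columns by Gaussian vectors and tilt their law, with the
parameter familiar from the spherical model \cite{BK}. What we add is the
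observation that it suffices to control their Gram matrix in mean square,
for the Hilbert-Schmidt norm. Moreover, the required bound follows from a
trace normalization as soon as the extreme eigenvalues have multiplicity
much larger than $M$, on either side of the phase transition. That
multiplicity is created by a small perturbation, a device related to the
discretization in \cite{GH}. Gaussian integrals have been compared with
integrals over orthonormal frames before, for example in
\cite[Section 7]{HK} and, through the polar decomposition, in \cite{Chen}.

\section{Proof of the main result}

For a bounded real random variable $\xi$ with essential supremum $\xi_+$,
set
$$\varphi_\xi(s)=s-1-\E\log(s-\xi),\qquad
\Phi(\xi)=\inf_{s>\xi_+}\varphi_\xi(s).$$
The function $\varphi_\xi$ is convex and at least $\E\xi$, and
$\varphi_\xi'(s)=1-\E(s-\xi)^{-1}$. Since $\Phi$ is increasing in $\xi$ and
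$\Phi(\xi+c)=\Phi(\xi)+c$ for constants $c$, we have
\begin{equation}\label{eq:lip}
|\Phi(\xi)-\Phi(\xi')|\leq\|\xi-\xi'\|_\infty.
\end{equation}
For a symmetric operator $D$, we write $\Phi(D)$ for the value of $\Phi$ at
a uniformly chosen eigenvalue of $D$.

\begin{lemma}\label{variational}
If $\lambda$ has law $\mu$, then
$f_\mu^{(\beta)}(t)=\frac\beta2\Phi(2t\lambda/\beta)$. Under Hypothesis
\ref{hypB}, $f_{\mu_N}^{(\beta)}\to f_\mu^{(\beta)}$ uniformly on bounded
sets.
\end{lemma}

\begin{proof}
Let $\theta=2t/\beta$ and $\xi=\theta\lambda$. Both sides of the identity
vanish at $t=0$, and replacing $\lambda$ by $-\lambda$ reduces us to $t>0$.
Then $\varphi_\xi'(s)=1-H_\mu(s/\theta)/\theta$. If $\theta<H_{\max}$, this
vanishes at $s=1+\theta R_\mu(\theta)$. Otherwise $\varphi_\xi$ is
increasing, and by monotone convergence its infimum is its value at
$s=\theta\lambda_{\max}$. In both cases $s=1+\theta v$, which gives the
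identity.

By \eqref{eq:lip}, the functions $f_{\mu_N}^{(\beta)}$ and $f_\mu^{(\beta)}$
have a common Lipschitz constant, so pointwise convergence is enough. Thus
we must show that $\Phi(\xi_N)\to\Phi(\xi)$ when the $\xi_N$ are uniformly
bounded, $\xi_N\to\xi$ in law and $(\xi_N)_+\to\xi_+$. Subtracting
constants, we may assume $(\xi_N)_+=\xi_+=0$. Each of the functions
$\varphi$ then has $\varphi'\leq1$ everywhere and $\varphi'\geq0$ on
$[1,\infty)$. Restricting its infimum to $[\eps,1]$ therefore raises it by
at most $\eps$. On this interval $\varphi_{\xi_N}\to\varphi_\xi$ pointwise,
with derivatives bounded by $1/\eps$, hence uniformly. Let $\eps\to0$.
\end{proof}

From now on $\F^N$ is regarded as a real Euclidean space of dimension
$d=\beta N$, with $\langle x,y\rangle=\re x^*y$. Eigenvalues, traces and
determinants of operators on it are taken over $\R$. For a matrix over $\F$
we put $\|X\|_2^2=\sum_{i,j}|X_{ij}|^2$. The next lemma is the main step.

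\begin{lemma}\label{estimate}
Let $u_1,\dots,u_M$ be the first $M$ columns of a matrix with law
$m_N^\beta$, and let $D_1,\dots,D_M$ be symmetric $\R$-linear operators on
$\F^N$ of norm at most $L$. Suppose that each $D_i$ has at least $k\geq1$
eigenvalues within distance $\delta$ of its largest one. Then
$$\bigg|\frac2{dM}\log\E\exp\Big(\frac d2\sum_{i=1}^M\langle u_i,D_iu_i\rangle\Big)
-\frac1M\sum_{i=1}^M\Phi(D_i)\bigg|\leq2\delta+8L\sqrt{\frac Mk}.$$
\end{lemma}

\begin{proof}
Raise those $k$ eigenvalues of $D_i$ to the largest one. This preserves
$\|D_i\|\leq L$ and, by \eqref{eq:lip}, moves each of the two terms on the
left by at most $\delta$. So we may assume $\delta=0$.

\emph{Change of measure.} As $s$ runs from the largest eigenvalue of $D_i$
to infinity, $\Tr(s-D_i)^{-1}$ decreases from $\infty$ to $0$. Let $s_i$ be
the point where it equals $d$, and put $C_i=s_i-D_i>0$. This is the critical
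point in the definition of $\Phi(D_i)$, so
\begin{equation}\label{eq:phi}
\Phi(D_i)=s_i-1-\frac1d\log\det C_i.
\end{equation}
The eigenvalues of $C_i$ have harmonic mean $1$ and lie in an interval of
length $2L$, whence $\|1-C_i\|\leq2L$. The operator $\Sigma_i=C_i^{-1}/d$
has trace $1$ and its largest eigenvalue occurs at least $k$ times. Thus
\begin{equation}\label{eq:cov}
\Tr\Sigma_i=1,\qquad\|\Sigma_i\|\leq1/k.
\end{equation}

Let $X$ be an $N\times M$ matrix over $\F$ with independent centered
Gaussian columns $x_1,\dots,x_M$. Denote its law by $P$ when each $x_i$ has
covariance $\mathrm{Id}/d$, and by $Q$ when $x_i$ has covariance $\Sigma_i$.
Then $dQ=Z^{-1}e^{h(X)}dP$, where
$$h(X)=\frac d2\sum_{i=1}^M\langle x_i,(1-C_i)x_i\rangle,\qquad
Z=\prod_{i=1}^M(\det C_i)^{-1/2}.$$
Almost surely $X$ has rank $M$, so $X=US$ with $S=(X^*X)^{1/2}$ and
$U^*U=1$. Multiplying $X$ on the left by an independent Haar matrix $V$
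preserves $P$, fixes $S$ and changes $U$ to $VU$. Hence, under $P$, the
matrix $U$ is independent of $S$ and has the law of $(u_1,\dots,u_M)$. Put
$J=\E_Pe^{h(U)}$. Since
$$h(U)=\frac d2\sum_{i=1}^M\big(1-s_i+\langle u_i,D_iu_i\rangle\big),$$
equation \eqref{eq:phi} shows that the quantity to be bounded is exactly
$\frac2{dM}|\log(J/Z)|$.

\emph{Jensen's inequality.} For symmetric $T$ we have
$\langle x,Tx\rangle-\langle u,Tu\rangle=\langle x-u,T(x+u)\rangle$.
Also $\|X\pm U\|_2=\|S\pm1\|_2$, and $\|S-1\|_2\leq\|S^2-1\|_2$ because
$S\geq0$. The Cauchy-Schwarz inequality therefore gives
$$|h(X)-h(U)|\leq\rho:=dL\,\|S^2-1\|_2\,\|S+1\|_2.$$
As $\rho$ depends only on $S$, it is independent of $U$ under $P$. By
Jensen's inequality,
\begin{align*}
Z&=\E_Pe^{h(X)}\geq\E_Pe^{h(U)-\rho}=J\,\E_Pe^{-\rho}\geq Je^{-\E_P\rho},\\
J&=Z\,\E_Qe^{h(U)-h(X)}\geq Ze^{-\E_Q\rho}.
\end{align*}
Consequently $|\log(J/Z)|\leq\max(\E_P\rho,\E_Q\rho)$.

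\emph{Second moments.} The covariance $\mathrm{Id}/d$ also satisfies
\eqref{eq:cov}, so one computation serves for both $P$ and $Q$. The entries
of $S^2$ are $x_i^*x_j$. On the diagonal, $|x_i|^2$ has mean
$\Tr\Sigma_i=1$ and variance $2\Tr\Sigma_i^2\leq2/k$. For $i\neq j$, the
$\beta$ real coordinates of $x_i^*x_j$ are $\langle x_ie,x_j\rangle$, where
$e$ runs over the standard basis of $\F$. Given $x_i$, each is centered with
variance at most $|x_i|^2/k$, so $\E|x_i^*x_j|^2\leq\beta/k$. Hence
$$\E\|S^2-1\|_2^2\leq\frac{4M^2}k,\qquad
\E\|S+1\|_2^2\leq2\,\E\|X\|_2^2+2M=4M.$$
By Cauchy-Schwarz, $\E\rho\leq4dLM\sqrt{M/k}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Permuting the diagonal entries of either matrix does not change the
integral. Both parts will follow from one bound. Let $B_N$ satisfy
Hypothesis \ref{hypB}, let $A_N=\diag(a_{1,N},\dots,a_{M,N},0,\dots,0)$ with
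some $a_{i,N}$ possibly zero, and suppose $\|A_N\|,\|B_N\|\leq K$. Put
$\alpha=\limsup M/N$.

Fix $\eps>0$. Every neighborhood of $\lambda_{\max}$ or $\lambda_{\min}$ has
positive $\mu$-measure. So there is $p>0$, depending only on $\mu$ and
$\eps$, such that for large $N$ at least $pN$ eigenvalues of $B_N$ are
within $\eps$ of the largest one, and at least $pN$ are within $\eps$ of the
smallest one. Apply Lemma \ref{estimate} with
$$D_i=\frac2\beta a_{i,N}B_N,\qquad L=\frac{2K^2}\beta,\qquad
\delta=\frac{2K\eps}\beta,\qquad k=\lceil pN\rceil,$$
and multiply by $\beta/2$. The expectation in that lemma is
$I_N^{(\beta)}(A_N,B_N)$. By Lemma \ref{variational},
$$\tfrac\beta2\Phi(D_i)=f_{\mu_N}^{(\beta)}(a_{i,N})
=f_\mu^{(\beta)}(a_{i,N})+o(1)$$
uniformly in $i$. We obtain
\begin{equation}\label{eq:final}
\limsup_{N\to\infty}|\Delta_N|\leq2K\eps+8K^2\sqrt{\alpha/p}.
\end{equation}
In the first part $\alpha=0$, and we let $\eps\to0$.

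For the second part we are free to choose the sequences in \eqref{eq:full}.
Indeed, once their entries are sorted, two choices differ by $o(\sqrt N)$ in
the norm $\|\cdot\|_2$, which changes the exponent by $o(N^2)$. Take $B_N$
with entries in the support of $\mu$ and $\mu_N\to\mu$; Hypothesis
\ref{hypB} then holds. Take $M=\lceil aN\rceil$ and points $a_{i,N}$ in the
support of $\nu$ with $M^{-1}\sum_i\delta_{a_{i,N}}\to\nu$. The spectral
measure of $A_N$ tends to $a\nu+(1-a)\delta_0$ and $f_\mu^{(\beta)}$ is
continuous, so \eqref{eq:final} gives
$$\Big|\frac1a\,\tilde I^{(\beta)}\big(a\nu+(1-a)\delta_0,\mu\big)
-\int f_\mu^{(\beta)}\,d\nu\Big|\leq2K\eps+8K^2\sqrt{a/p}.$$
Neither $K$ nor $p$ depends on $a$. Let $a\to0$ and then $\eps\to0$.
\end{proof}

\section{Concluding remarks}\label{remarks}

Lemma \ref{estimate} holds at every finite $N$, with an explicit error. It
also allows a different quadratic form for each column. Such integrals are
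considered in \cite{BM} for rank $O(N^{1/2-\eps})$ and small parameters. On
the other hand, the lemma needs many eigenvalues near the edge, so it does
not recover the results of \cite{GH,HK} on outliers.

We now justify the two corrections to the statement in \cite{CS}. First, if
$B_N=\mathrm{Id}$, the integral equals $e^{N\Tr A_N}$ and
$f_{\delta_1}^{(\beta)}(t)=t$. There can therefore be no factor $\beta/2$ in
front of the sum.

Second, \cite{CS} puts $f_\mu^{(4)}(t)=-f_\mu^{(2)}(-t)$. Take
$\mu=\frac12(\delta_{-1}+\delta_1)$ and $t\neq0$. By Lemma
\ref{variational},
$$f_\mu^{(\beta)}(t)=\frac\beta2\min_{s>|\theta|}
\Big(s-1-\frac12\log(s^2-\theta^2)\Big)>0,$$
so $-f_\mu^{(2)}(-t)$ is negative. But when $\Tr B_N=0$ the exponent has
mean zero, and the integral is at least $1$ by Jensen's inequality.

Finally, \cite{CS} writes the symplectic group with complex matrices of size
$N=2n$, and uses $N$ times the complex trace in the exponent. In that
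notation, real diagonal quaternionic matrices $A,B$ of size $n$ have each
entry repeated twice, and the integral is our $I_n^{(4)}(4A,B)$. Since
$\frac14f_\mu^{(4)}(4t)=f_\mu^{(1)}(t)$, both parts of Theorem \ref{main}
hold in that notation with $f_\mu^{(1)}$ in place of $f_\mu^{(4)}$, where
$M$ is now the complex rank.

If the entries are not repeated in pairs, the answer is not determined by
the spectra. For $A_N=\diag(t,t,0,\dots,0)$, the matrix
$\diag(1,1,-1,-1,\dots)$ gives the limit $f_\mu^{(1)}(t)>0$ with $\mu$ as
above, while $\diag(1,-1,1,-1,\dots)$ makes the exponent vanish identically.
Lemma \ref{estimate} still applies to such integrals. For
$A=\diag(a_1,\dots,a_N)$ one takes $D_j=a_{2j-1}B+a_{2j}\check B$ on
$\mathbb{C}^N=\mathbb{H}^n$, where $\check B$ is $B$ with the two entries of
each pair exchanged.

\end{document}
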